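\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}

\newcounter{sub}[section]
\newcommand{\sub}[1]{\bigskip\refstepcounter{sub}\noindent
{\bfseries\itshape\thesection.\Alph{sub}. #1.}\ }
\newenvironment{exa}{\medskip\refstepcounter{equation}\noindent
{\sc Example \theequation\ - }}{~$\scriptstyle\square$\par\medskip}

\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\LL}{LL}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\newcommand{\tab}{t_{\mathrm{ab}}}
\newcommand{\IC}{\mathcal{I}}

\begin{document}

\title{Loewy length of centres of blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the Loewy length of the centre of a block in terms of the abelian
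subgroups of a defect group. This proves an inequality expected by
K\"ulshammer and Sambale. We also prove their conjecture on the case of
equality, and we find the optimal bound for non-abelian defect groups of a
given order.
\end{abstract}

\maketitle

Let $k$ be an algebraically closed field of characteristic $p>0$, let $G$ be a
finite group and let $B$ be a block algebra of $kG$, with a defect group $D$ of
order $p^d$. Write $\LL(\Lambda)$ for the Loewy length of an algebra $\Lambda$.
After a first estimate by Passman \cite{Pa}, Okuyama \cite{Ok} proved that the
centre of $B$ satisfies $\LL(Z(B))\le |D|$, as predicted by Brauer's conjecture
$\dim Z(B)\le |D|$. Otokita \cite{Ot1} lowered this to $|D|-|D|/\exp(D)+1$.
For abelian $D$, K\"ulshammer and Sambale \cite[Theorem 1]{KS} obtained the
optimal bound
$$\LL(Z(B))\le \LL(kD).$$
They suggested that it holds for every $D$. They also conjectured that, for
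abelian $D$, it is strict unless $B$ is nilpotent, and they derived this from
Brou\'e's conjecture \cite[Introduction and Proposition 7]{KS}. For non-abelian
$D$, K\"ulshammer, Otokita and Sambale \cite[Theorem 3]{KOS} showed that
$\LL(Z(B))<\min(p^{d-1},4p^{d-2})$; refinements were given by Otokita
\cite{Ot2}. They did not expect their bound to be sharp, and they left open
whether $p^{d-2}$ can be exceeded when $p$ is odd.

The present paper settles these three problems. Its main results are
collected in the following statement.

\bigskip

\noindent{\bf Theorem.}
{\it With the above notation:
\begin{itemize}
\item[(a)] There is an abelian subgroup $A$ of $D$ such that
$\LL(Z(B))\le\LL(kA)$.

\item[(b)] $\LL(Z(B))\le\LL(kD)$. Equality holds if and only if $D$ is abelian
and $B$ is nilpotent.

\item[(c)] If $D$ is not abelian, then $\LL(Z(B))\le p^{d-2}+1$. This value is
attained for every $p$ and every $d\ge 3$.

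\item[(d)] If $D$ has exponent $p^a>1$ and $d=qa+r$ with $0\le r<a$, then
$\LL(Z(B))\le q(p^a-1)+p^r$. This value is attained for every $p$ and all
$d\ge a\ge 1$.
\end{itemize}}

\bigskip

Statement (d) replaces the bound
$(\frac{d}{a}+1)(\frac{d}{2}+\frac{1}{p-1})(p^a-1)$ of \cite[Theorem 6]{KOS},
which is quadratic in $d$. For odd $p$, we also determine the blocks for which
the bound (a) is attained; for $p=2$ we have no such description. The
classification of finite simple groups is not used.

\medskip

Section 1 recalls what we need from block theory. In Section 2 we construct a
chain of ideals of $Z(kG)$ along which the radical moves by at least one step,
and we deduce (a) and (d). Section 3 shows how to transfer a non-zero product
of radical elements to the centralizer of a non-central $p$-element. In
Section 4 we combine this with the action of normalizers and prove (b).
Section 5 contains the proof of (c). In Section 6 we improve (a) for
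$p$-rational blocks, such as those of Weyl groups. Section 7 lists some
questions.

The method is modelled on Bonnaf\'e's work on Mantaci-Reutenauer algebras. In
the proof of \cite[Theorem 7.2]{Bo}, the radical is shown to shift a chain of
ideals: one applies a restriction morphism, which preserves nilpotency, and is
left with a single layer of a smaller algebra, on which nilpotent elements act
as zero. Section 2 follows this scheme, with Brauer morphisms in place of
restriction morphisms and the Reynolds ideal \cite{Re} as the single layer.
Testing membership of the Reynolds ideal with Brauer morphisms is not new: see
\cite[Proposition 2]{KS}, which builds on \cite{Ot1}. What we add is to keep, at
each step, a factor $u-1$ which is central and nilpotent in $kC_G(u)$, so that
the test can be iterated without loss. Lemma \ref{invariants} adapts
\cite[Lemma 4 and Proposition 8]{KS}.

\tableofcontents

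\section{Notation, recollections}

\sub{Algebras and $p$-groups}
All groups are finite and all algebras are finite dimensional over $k$. The
radical of an algebra $\Lambda$ is written $\Rad\Lambda$, with the convention
$(\Rad\Lambda)^0=\Lambda$, and $\LL(\Lambda)$ is the least $m$ such that
$(\Rad\Lambda)^m=0$. If $\Lambda$ is commutative, $\Rad\Lambda$ is the set of its
nilpotent elements. Hence a morphism of commutative algebras maps radical into
radical. For $X\subset G$ we put $X^+=\sum_{g\in X}g$. The $p$-part and the
$p'$-part of $g\in G$ are written $g_p$ and $g_{p'}$.

Let $P$ be a $p$-group. Then $\Rad kP$ is the augmentation ideal. We put
$$t(P)=\LL(kP)-1,\qquad
\tab(P)=\max\{t(A)~|~A\text{ is an abelian subgroup of }P\}.$$
Clearly $t(P)\le |P|-1$. If $A$ is abelian of type $(p^{a_1},\dots,p^{a_s})$,
then $kA$ is the tensor product of the algebras $k[X]/(X^{p^{a_i}})$, so
\begin{equation}\label{t abelien}
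t(A)=\sum_{i=1}^s(p^{a_i}-1).
\end{equation}
If $Q$ is a proper subgroup of $P$, then
\begin{equation}\label{t strict}
t(Q)+p-1\le t(P).
\end{equation}

\begin{proof}
The ideal $(\Rad kQ)^{t(Q)}$ is non-zero and is killed by the augmentation ideal
of $kQ$, so it is spanned by $Q^+$. Choose $g\in N_P(Q)\setminus Q$ with
$g^p\in Q$. Then $(g-1)^{p-1}Q^+=\langle Q,g\rangle^+$ is a non-zero element of
$(\Rad kP)^{t(Q)+p-1}$.
\end{proof}

\sub{Brauer morphisms, blocks}
If $Q$ is a $p$-subgroup of $G$, the map
$$\Br_Q:Z(kG)\longrightarrow Z(kC_G(Q)),\qquad
\sum_{g\in G}a_gg\longmapsto\sum_{g\in C_G(Q)}a_gg$$
is a morphism of algebras. We write $\Br_u$ for $\Br_{\langle u\rangle}$, and we
use the same symbols when $G$ is replaced by a subgroup containing $Q$.

A {\it block} of $G$ is a primitive idempotent $b$ of $Z(kG)$. We put
$Z(b)=Z(kGb)$ and $J(b)=\Rad Z(b)$. The algebra $Z(b)$ is local.

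\begin{quotation}
\noindent{\bf Notation:} {\it Throughout the paper, $b$ is a block of $G$ and
$D$ is a defect group of $b$, of order $p^d$.}
\end{quotation}

By an {\it abelian pair of $b$} we mean a pair $(A,f)$, where $A$ is an abelian
$p$-subgroup of $G$ and $f$ is a block of $C_G(A)$ which has defect group $A$
and satisfies $\Br_A(b)f=f$. These are the self-centralizing $b$-Brauer pairs
whose group is abelian. Let $N_G(A,f)$ be the stabilizer of $f$ in $N_G(A)$ and
let
$$E_G(A,f)=N_G(A,f)/C_G(A)\subset\Aut(A).$$
The following facts are standard (see \cite{AB} or \cite{Th}); the last one is
a form of Brauer's extended first main theorem.

\bigskip

\noindent{\bf Proposition A.}
{\it
\begin{itemize}
\item[(a)] $\Br_Q(b)\neq0$ if and only if $Q$ is conjugate to a subgroup of $D$.
Every central $p$-subgroup of $G$ lies in $D$.
\item[(b)] If $D$ is central in $G$, then $kD\to Z(b)$, $x\mapsto xb$ is an
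isomorphism.
\item[(c)] If $D$ is abelian, then $b$ has an abelian pair of the form $(D,f)$.
\item[(d)] If $(A,f)$ is an abelian pair of $b$, then $A$ is a defect group of
$b$ if and only if $p$ does not divide $|E_G(A,f)|$.
\end{itemize}}

\bigskip

Let $(A,f)$ be an abelian pair of $b$. By Proposition A (b) applied to $f$, the
formula
$$\Br_A(z)f=\rho^b_{A,f}(z)f$$
defines a morphism of algebras $\rho^b_{A,f}:Z(b)\to kA$. The left-hand side is
fixed by $N_G(A,f)$, so the image of $\rho^b_{A,f}$ lies in the algebra of fixed
points $(kA)^{E_G(A,f)}$.

\begin{lem}\label{transitivite}
Let $u\in G$ be a $p$-element, let $e$ be a block of $C_G(u)$ such that
$\Br_u(b)e=e$, and let $A$ be a defect group of $e$. Then:
\begin{itemize}
\item[(a)] $u\in A$, and $A$ is conjugate to a subgroup of $D$.
\item[(b)] Assume that $A$ is abelian and let $(A,f)$ be an abelian pair of $e$.
Then $(A,f)$ is an abelian pair of $b$ and, for every $z\in Z(b)$,
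$$\rho^e_{A,f}\bigl((u-1)\Br_u(z)e\bigr)=(u-1)\rho^b_{A,f}(z).$$
\end{itemize}
\end{lem}

\begin{proof}
Since $u$ is central in $C_G(u)$, it lies in $A$. So $C_G(A)\subset C_G(u)$ and
$\Br_A\circ\Br_u=\Br_A$. Applying $\Br_A$ to $\Br_u(b)e=e$ gives
$\Br_A(b)\Br_A(e)=\Br_A(e)\neq0$, which proves (a). Multiplying by $f$ gives
$\Br_A(b)f=f$. Finally, $\Br_A\bigl((u-1)\Br_u(z)e\bigr)f=(u-1)\Br_A(z)f$.
\end{proof}

\sub{Abelian defect groups}
If $D$ is abelian and $(D,f)$ is an abelian pair of $b$, then $E=E_G(D,f)$ is the
{\it inertial quotient} of $b$. It is a $p'$-group, so $D=C_D(E)\times[D,E]$.

\bigskip

\noindent{\bf Theorem B.}
{\it Assume that $D$ is abelian, and let $f$ and $E$ be as above.
\begin{itemize}
\item[(a)] The image of $\rho^b_{D,f}$ is $(kD)^E$.
\item[(b)] The block $b$ is nilpotent if and only if $E=1$. In this case
$\dim Z(b)=|D|$, so $\rho^b_{D,f}:Z(b)\to kD$ is an isomorphism.
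\item[(c)] If $[D,E]$ is cyclic, then $Z(b)\simeq Z(k[D\rtimes E])$.
\end{itemize}}

\begin{proof}
For (a), see \cite[Proposition (III)1.1]{Br}, and for (b), see \cite{BP}.
In (c), we have $Z(b)\simeq kC_D(E)\otimes Z(\bar b)$, where $\bar b$ is a block
whose defect group is isomorphic to $[D,E]$ and whose inertial quotient is
isomorphic to $E$. This is a consequence of theorems of Watanabe and of
K\"ulshammer, Okuyama and Watanabe: see the first paragraph of the proof of
\cite[Corollary 5]{KS}. As $[D,E]$ is cyclic, the block algebra of $\bar b$ and
$k[[D,E]\rtimes E]$ are Brauer tree algebras with the same number of edges and
the same exceptional multiplicity. They are derived equivalent by \cite{Ri}, so
their centres are isomorphic.
\end{proof}

We say that a block is {\it abelian-nilpotent} if it is nilpotent and its
defect groups are abelian. A block with a central defect group has trivial
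inertial quotient, so it is abelian-nilpotent.

\section{A chain of ideals of $Z(kG)$}

\sub{The Reynolds ideal}
The next lemma rephrases the classical fact that the sums over the
$p'$-sections annihilate the radical \cite{Re}. We include its short proof.

\begin{lem}\label{reynolds}
Let $a=\sum_g a_gg\in Z(kG)$. Assume that $(u-1)\Br_u(a)=0$ for every
$p$-element $u$ of $G$. Then:
\begin{itemize}
\item[(a)] $a_g=a_{g_{p'}}$ for every $g\in G$.
\item[(b)] $az=0$ for every $z\in\Rad Z(kG)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) If $u=g_p$, the coefficient of $g$ in $(u-1)\Br_u(a)$ is $a_{g_{p'}}-a_g$.

(b) Choose a power $q$ of $p$ such that $z^q=0$ and $g^q=g_{p'}$ for all
$g\in G$. Define linear forms $\lambda$ and $\mu$ on $kG$ by
$\lambda(g)=a_{g^{-1}}$ and $\mu(g)=\lambda(g)^q$ for $g\in G$. Thus
$\lambda(x)$ is the coefficient of $1$ in $ax$. The form $\mu$ is constant on
conjugacy classes, so it vanishes on the subspace $[kG,kG]$ spanned by the
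commutators $xy-yx$. By (a), $\mu(g^q)=\mu(g)$. Now, if $x=\sum_gx_gg$, then
$x^q\equiv\sum_gx_g^qg^q$ modulo $[kG,kG]$. Hence
$$\mu(x^q)=\sum_g x_g^q\mu(g)=\lambda(x)^q.$$
For $g\in G$ we have $(zg)^q=0$, so $\lambda(zg)=0$. All the coefficients of $az$
are therefore zero.
\end{proof}

\sub{The ideals $\IC_m$}
For $m\ge0$, let $\IC_m$ be the set of $a\in Z(kG)$ such that
$$(\Rad kA)^m\Br_A(a)=0\quad\text{for every abelian $p$-subgroup $A$ of $G$.}$$
This product is taken in $Z(kC_G(A))$, which contains $kA$ because $A$ is
abelian. The $\IC_m$ form an increasing chain of ideals of $Z(kG)$. Taking $A=1$
shows that $\IC_0=0$.

\begin{prop}\label{decalage}
For every $m\ge0$, we have $(\Rad Z(kG))\,\IC_{m+1}\subset\IC_m$.
\end{prop}

\begin{proof}
Let $a\in\IC_{m+1}$ and $z\in\Rad Z(kG)$. Let $A$ be an abelian $p$-subgroup of
$G$ and let $x\in(\Rad kA)^m$. Put $H=C_G(A)$ and $a'=x\Br_A(a)\in Z(kH)$.

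If $u$ is a $p$-element of $H$, then $A'=\langle A,u\rangle$ is an abelian
$p$-subgroup of $G$ and $C_H(u)=C_G(A')$. Since $A$ is central in $H$, we get
$$(u-1)\Br_u(a')=(u-1)x\Br_{A'}(a)\in(\Rad kA')^{m+1}\Br_{A'}(a)=0.$$
So Lemma \ref{reynolds} applies to $H$ and $a'$. As $\Br_A(z)$ lies in
$\Rad Z(kH)$, it gives $x\Br_A(az)=a'\Br_A(z)=0$. Hence $az\in\IC_m$.
\end{proof}

\sub{Upper bounds}
Statement (a) of the introduction is the first inequality below.

\begin{theo}\label{borne}
We have $\LL(Z(b))\le\tab(D)+1\le\LL(kD)$.
\end{theo}

\begin{proof}
Let $m=\tab(D)+1$ and let $A$ be an abelian $p$-subgroup of $G$. If
$\Br_A(b)\neq0$, then $A$ is conjugate to a subgroup of $D$, so $(\Rad kA)^m=0$.
This shows that $b\in\IC_m$. By Proposition \ref{decalage},
$J(b)^m=(\Rad Z(kG))^mb\subset\IC_0=0$. The second inequality follows from
(\ref{t strict}).
\end{proof}

Let $\rk(D)$ be the largest rank of an elementary abelian subgroup of $D$.

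\begin{coro}\label{exposant}
Assume that $D$ has exponent $p^a>1$ and write $d=qa+r$ with $0\le r<a$. Then
$$\LL(Z(b))\le\rk(D)(p^a-1)+1\qquad\text{and}\qquad
\LL(Z(b))\le q(p^a-1)+p^r.$$
\end{coro}

\begin{proof}
The first inequality is immediate from Theorem \ref{borne} and
(\ref{t abelien}). For the second, we maximize $\sum_i(p^{a_i}-1)$ subject to
$0\le a_i\le a$ and $\sum_ia_i\le d$. At a maximum, $\sum_ia_i=d$. If $i\neq j$
and $0<a_i\le a_j<a$, then replacing $(a_i,a_j)$ by $(a_i-1,a_j+1)$ increases the
sum. So, at a maximum, at most one $a_i$ lies strictly between $0$ and $a$, and
the sum is $q(p^a-1)+p^r-1$.
\end{proof}

The second inequality is an equality when $G=D$ is the abelian group of type
$(p^a,\dots,p^a,p^r)$. This proves statement (d) of the introduction.

\section{Restriction to centralizers}

The remaining statements are proved by induction on $|G|$. For this, the element
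$u$ supplied by Lemma \ref{reynolds} has to be chosen outside the centre of $G$.

\begin{prop}\label{descente}
Assume that $D$ is not central in $G$. Let $m\ge1$ be such that $J(b)^m\neq0$.
Then there exist a non-central $p$-element $u$ of $G$ and a block $e$ of
$C_G(u)$ such that $\Br_u(b)e=e$ and
$$0\neq(u-1)\Br_u\bigl(J(b)^{m-1}\bigr)e\subset J(e)^m.$$
\end{prop}

\begin{proof}
Put $J=J(b)$. It is enough to find a non-central $p$-element $u$ such that
$(u-1)\Br_u(J^{m-1})\neq0$. Indeed, some block $e$ of $C_G(u)$ then does not kill
this space. This forces $\Br_u(b)e=e$, and both $(u-1)e$ and $\Br_u(J)e$ lie in
$J(e)$.

Let $Z$ be the Sylow $p$-subgroup of the centre of $G$ and let
$\mathfrak m=\Rad kZ$. Then $\mathfrak mb\subset J$. Let $j\in\{0,\dots,m\}$ be
maximal such that $\mathfrak m^jJ^{m-j}\neq0$.

\medskip

$\bullet$ Suppose that $j<m$. Choose $a\in\mathfrak m^jJ^{m-j-1}\subset J^{m-1}$
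and $z\in J$ with $az\neq0$. By Lemma \ref{reynolds}, there is a $p$-element $u$
with $(u-1)\Br_u(a)\neq0$. If $u$ were central, then $(u-1)a$ would be a non-zero
element of $\mathfrak m^{j+1}J^{m-j-1}$, against the choice of $j$. So $u$ is as
required.

\medskip

$\bullet$ Suppose that $j=m$. Choose $x\neq0$ in $\mathfrak m^{m-1}$ and
$u\in D\setminus Z$. Then $u$ is not central and $(u-1)x\neq0$. The $p$-group
$A=\langle Z,u\rangle$ is central in $C_G(u)$, and $\Br_u(b)\neq0$. So
$kC_G(u)\Br_u(b)$ is a non-zero projective, hence free, $kA$-module. It follows
that $(u-1)\Br_u(xb)=(u-1)x\Br_u(b)\neq0$. Since $xb\in J^{m-1}$, we are done.
\end{proof}

\begin{coro}\label{reduction}
Assume that $b$ is not abelian-nilpotent. Let $m\ge1$ be such that $J(b)^m\neq0$.
Then there exist an abelian group $A$, isomorphic to a subgroup of $D$, and a
subgroup $E\neq1$ of $\Aut(A)$ such that:
\begin{itemize}
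\item[(a)] $(\Rad kA)\bigl(\Rad(kA)^E\bigr)^{m-1}\neq0$.
\item[(b)] If $|A|=|D|$, then $E$ is a $p'$-group.
\end{itemize}
\end{coro}

Here and below, $\Rad(kA)^E$ stands for the radical of the algebra $(kA)^E$.

\begin{proof}
We use induction on $|G|$. The group $D$ is not central, so Proposition
\ref{descente} provides $u$ and $e$. The group $C_G(u)$ is smaller than $G$, we
have $J(e)^m\neq0$, and the defect groups of $e$ embed in $D$ by Lemma
\ref{transitivite} (a). So, if $e$ is not abelian-nilpotent, the induction
hypothesis gives the result.

Assume that $e$ is abelian-nilpotent. Let $A$ be a defect group of $e$, let
$(A,f)$ be an abelian pair of $e$ and let $E=E_G(A,f)$. The map $\rho^e_{A,f}$ is
injective by Theorem B (b). So Lemma \ref{transitivite} (b) gives
$(u-1)\rho^b_{A,f}(J(b)^{m-1})\neq0$, and (a) follows. Statement (b) follows from
Proposition A (d). Finally, if $E$ were trivial, then $A$ would be a defect group
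of $b$ by Proposition A (d), and $b$ would be abelian-nilpotent by Theorem B (b).
\end{proof}

\section{Action of the normalizer, cases of equality}

\sub{Fixed points}
The group $E$ in Corollary \ref{reduction} may have order divisible by $p$, so we
need estimates which do not assume that the action is coprime.

\begin{lem}\label{invariants}
Let $A$ be an abelian $p$-group, let $E$ be a subgroup of $\Aut(A)$ and let
$R=\Rad(kA)^E$.
\begin{itemize}
\item[(a)] If $m\ge1$ and $(\Rad kA)R^{m-1}\neq0$, then
$2m\le t(A)+t(C_A(E))+1$.
\item[(b)] If $p$ divides $|E|$, then $R^{|A|/p}=0$.
\end{itemize}
\end{lem}

\begin{proof}
The space $R$ consists of the fixed elements of augmentation zero. So it is
spanned by the elements $y_O=\sum_{v\in O}(v-1)$, where $O$ runs over the
$E$-orbits in $A$.

(a) Let $C=C_A(E)$. Modulo $(\Rad kA)^2$, we have $(v-1)+(w-1)\equiv vw-1$ for
$v,w\in A$. Hence $y_O\equiv\bigl(\prod_{v\in O}v\bigr)-1$. This product lies in
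$C$, so
$$R\subset\Rad kC+(\Rad kA)^2.$$
By the hypothesis, there is therefore an $i\in\{0,\dots,m-1\}$ such that
$$(\Rad kC)^i(\Rad kA)^{1+2(m-1-i)}\neq0.$$
Thus $i\le t(C)$ and $2m-1-i\le t(A)$. It remains to add these inequalities.

(b) Replacing $E$ by a subgroup enlarges $R$, so we may assume that
$E=\langle\sigma\rangle$ has order $p$. The endomorphism
$\varphi:v\mapsto\sigma(v)v^{-1}$ of $A$ is non-trivial, and it is nilpotent
because $A\rtimes E$ is a $p$-group. Let $N=(\Ker\varphi)\varphi(A)$. If $N=A$,
then $\varphi(A)=\varphi^2(A)$, which is impossible. So $|N|\le|A|/p$.

An orbit $O$ is either a point of $\Ker\varphi$, or a set of $p$ elements lying
in one coset of $\varphi(A)$. In both cases $y_O$ maps to zero in $k[A/N]$. Hence
$R\subset(\Rad kN)kA$, and $R^{|N|}=0$.
\end{proof}

\sub{The conjecture of K\"ulshammer and Sambale}
The next theorem completes the proof of statement (b) of the introduction.

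\begin{theo}\label{egalite}
If $b$ is abelian-nilpotent, then $\LL(Z(b))=\tab(D)+1=\LL(kD)$. Otherwise:
\begin{itemize}
\item[(a)] $\LL(Z(b))<\LL(kD)$.
\item[(b)] If $p$ is odd, then $\LL(Z(b))\le\tab(D)+1-(p-1)/2$.
\end{itemize}
\end{theo}

\begin{proof}
The first assertion follows from Theorem B (b). Assume that $b$ is not
abelian-nilpotent and let $m=\LL(Z(b))-1$. Since $D\neq1$, we have
$t(D)\ge\tab(D)\ge p-1$, so we may assume that $m\ge1$. Let $A$ and $E$ be given
by Corollary \ref{reduction} and let $C=C_A(E)$. Then $m\le t(A)$ and, by Lemma
\ref{invariants} (a),
$$2m\le t(A)+t(C)+1.\leqno{(*)}$$

(a) If $|A|<|D|$, then $m\le t(A)<t(D)$ by (\ref{t strict}). If $|A|=|D|$, then
$E$ is a non-trivial $p'$-group. So $A=C\times[A,E]$ and $E$ acts faithfully on
$[A,E]$. Hence $|[A,E]|\ge3$, and $t(A)-t(C)=t([A,E])\ge2$ by (\ref{t abelien}).
Now $(*)$ gives $2m\le2t(D)-1$. In both cases $m<t(D)$.

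(b) Since $C\neq A$, it follows from $(*)$ and (\ref{t strict}) that
$2m\le2t(A)-(p-1)+1$. As $p-1$ is even, we get $m\le t(A)-(p-1)/2$.
\end{proof}

\section{Non-abelian defect groups}

\sub{A detection lemma}
In Corollary \ref{reduction}, the group $E$ may come from a proper subgroup of
$G$ and need not reflect the fact that $D$ is not abelian. We shall therefore
stop the induction as soon as the defect group becomes abelian. The following
lemma then replaces Theorem B (b).

\begin{lem}\label{detection}
Assume that $D$ is abelian. Let $(D,f)$ be an abelian pair of $b$, let
$E=E_G(D,f)$ and assume that $[D,E]$ is cyclic and non-trivial. If
$m\ge t(C_D(E))+2$, then $\rho^b_{D,f}$ is injective on $J(b)^m$.
\end{lem}

\begin{proof}
Put $C=C_D(E)$, $P=[D,E]$ and $R=\Rad(kD)^E$. The $p'$-group $E$ acts faithfully
on the cyclic group $P$, so it is cyclic and acts freely on $P\setminus\{1\}$.
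The conjugacy classes of $D\rtimes E$ which are not contained in $D$ are thus the
cosets $cxP$, with $c\in C$ and $x\in E\setminus\{1\}$. Let $M$ be the span of the
elements $cxP^+$. Then
$$Z(k[D\rtimes E])=(kD)^E\oplus M.$$
We have $M^2=0$ because $(P^+)^2=0$. Moreover, $M$ is stable under multiplication
by $D$, and $P$ acts trivially on it. So the radical of the above algebra is
$R\oplus M$, and $R^{m-1}M\subset(\Rad kC)^{m-1}M=0$. Consequently
$(R\oplus M)^m=R^m$.

By Theorem B (c), this shows that $\dim J(b)^m=\dim R^m$. By Theorem B (a),
$\rho^b_{D,f}$ maps $J(b)^m$ onto $R^m$. So it is injective on $J(b)^m$.
\end{proof}

\sub{The optimal bound}
We now prove statement (c) of the introduction.

\begin{theo}\label{non abelien}
If $D$ is not abelian, then $\LL(Z(b))\le p^{d-2}+1$. For every $p$ and every
$d\ge3$, equality holds for some block with a non-abelian defect group of order
$p^d$.
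\end{theo}

\begin{proof}
Put $m=p^{d-2}+1$.

\medskip

$\bullet$ {\it First step: the inequality.}
We use induction on $|G|$. Suppose that $J(b)^m\neq0$. Let $u$ and $e$ be given by
Proposition \ref{descente} and let $A$ be a defect group of $e$. It contains $u$
and embeds in $D$. Since $J(e)^m\neq0$ and $C_G(u)\neq G$, the induction
hypothesis forces $A$ to be abelian. Using Theorem \ref{borne} for $e$, we get
$$|A|\le p^{d-1}\qquad\text{and}\qquad t(A)\ge m.\leqno{(1)}$$
Let $(A,f)$ be an abelian pair of $e$. We claim that
$$\text{\it $\rho^e_{A,f}$ is injective on $J(e)^m$.}\leqno{(2)}$$

\begin{quotation}
\begin{proof}[Proof of (2)]
Let $E'=E_{C_G(u)}(A,f)$ be the inertial quotient of $e$. If $E'=1$, apply
Theorem B (b). Otherwise $A=C\times P$, where $P=[A,E']\neq1$ and where
$C=C_A(E')$ contains $u\neq1$.

Suppose that $P$ is not cyclic. Then $A$ is a direct product of three groups of
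orders $n_1,n_2,n_3\ge p$, and so $d\ge4$. For $x,y\ge p$ we have
$x+y\le xy/p+p$. Using this twice gives
$$t(A)\le n_1+n_2+n_3-3\le p^{d-3}+2p-3.$$
But $p^{d-2}-p^{d-3}\ge2(p-1)$, so $t(A)<p^{d-2}$. This contradicts (1).

So $P$ is cyclic. Moreover $t(C)+2\le|C|+1\le p^{d-2}+1=m$, and Lemma
\ref{detection} applies to $e$.
\end{proof}
\end{quotation}

By (2), Proposition \ref{descente} and Lemma \ref{transitivite} (b), we have
$(u-1)\rho^b_{A,f}(J(b)^{m-1})\neq0$. So, if $E=E_G(A,f)$, then
$$\bigl(\Rad(kA)^E\bigr)^{m-1}\neq0.\leqno{(3)}$$
Since $A$ is not a defect group of $b$, Proposition A (d) shows that $p$ divides
$|E|$. As $|A|/p\le m-1$, statement (3) contradicts Lemma \ref{invariants} (b).
Hence $J(b)^m=0$.

\medskip

$\bullet$ {\it Second step: sharpness.}
Let $Z=\langle c\rangle$ be cyclic of order $p^{d-2}$. If $p$ is odd, let $X$ be
the extraspecial group of order $p^3$ and exponent $p$, and let $s$ be the
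automorphism of order $2$ which inverts two given generators of $X$. If $p=2$,
let $X$ be the quaternion group of order $8$ and let $s$ be an automorphism of
order $3$. In both cases $s$ fixes the centre of $X$ and has no non-trivial fixed
point on the central quotient.

Let $D$ be the central product of $Z$ and $X$, in which the centre of $X$ is
identified with the subgroup of order $p$ of $Z$. It is non-abelian of order
$p^d$. Let $s$ act trivially on $Z$ and let $G=D\rtimes\langle s\rangle$. Since
$C_G(D)\subset D$, the only block of $G$ is $b=1$, and its defect group is $D$.

Let $K$ be the conjugacy class of $s$. Its image in $G/Z$ is the whole coset
$sD/Z$, because $s$ has no non-trivial fixed point on $D/Z$. Also
$|K|\le|G:Z\langle s\rangle|=p^2$. So $K$ maps bijectively onto $sD/Z$. In
particular $K^+$ has augmentation zero, and thus lies in the radical of the local
algebra $Z(kG)$. Furthermore,
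$$K^+(c-1)^{p^{d-2}-1}=K^+Z^+=sD^+\neq0.$$
Hence $J(b)^{m-1}\neq0$, and $\LL(Z(b))=m$ by the first step.
\end{proof}

When $D$ has exponent $p^{d-1}$, the inequality was known
\cite[Proposition 7]{KOS}; for $p=2$, the proof given there uses the quivers and
relations of tame blocks.

\begin{exa}\label{deux}
Take $p=2$ and $d\ge4$ in the second step above. Then $D$ has exponent $2^{d-2}$
and its maximal abelian subgroups are of type $(2^{d-2},2)$. So
$\LL(Z(b))=2^{d-2}+1=\tab(D)+1$. Thus, for $p=2$, the first inequality of Theorem
\ref{borne} can be an equality for a block which is not abelian-nilpotent.
\end{exa}

\section{Rational blocks}

We say that $b$ is {\it $p$-rational} if the values of all its ordinary
irreducible characters lie in the field generated by the roots of unity of order
prime to $p$. For such a block, many layers of the chain of Section 2 vanish.

\begin{prop}\label{rationnel}
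If $b$ is $p$-rational, then $\LL(Z(b))\le\tab(D)/(p-1)+1$. If moreover $D$ has
exponent $p$, then $\LL(Z(b))\le\rk(D)+1$.
\end{prop}

\begin{proof}
Let $N$ be an integer which is a primitive root modulo $p$ and is congruent to $1$
modulo the $p'$-part of $|G|$. Let $\tau$ be the linear automorphism of $kG$ which
sends $g\in G$ to $g^N$. Every irreducible character $\chi$ of $b$ satisfies
$\chi(g^N)=\chi(g)$. An element of $Z(b)$ lifts, in characteristic zero, to a
linear combination of the central idempotents attached to these characters. So
$\tau$ fixes $Z(b)$ pointwise.

Let $m$ be a positive integer not divisible by $p-1$ and let
$a\in Z(b)\cap\IC_{m+1}$. We show that $a\in\IC_m$. Let $A$ be an abelian
$p$-subgroup of $G$, let $x\in(\Rad kA)^m$ and put $a'=x\Br_A(a)$. As in the proof
of Proposition \ref{decalage}, Lemma \ref{reynolds} applies to $C_G(A)$ and $a'$.
Since $h$ and $h^N$ have the same $p'$-part, it gives $\tau(a')=a'$. On the other
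hand, $\tau$ restricts to an algebra automorphism of $kA$, and
$\tau(v-1)\equiv N(v-1)$ modulo $(\Rad kA)^2$ for $v\in A$. So
$\tau(x)\equiv N^mx$ modulo $(\Rad kA)^{m+1}$. As $A$ is central in $C_G(A)$ and
$a\in\IC_{m+1}$, we obtain
$$\tau(a')=\tau(x)\Br_A(\tau(a))=N^ma'.$$
Since $N^m\neq1$ in $k$, we get $a'=0$, as claimed.

Now $Z(b)\subset\IC_{\tab(D)+1}$, and $J(b)$ kills each quotient
$(Z(b)\cap\IC_{m+1})/(Z(b)\cap\IC_m)$. We have just seen that at most
$\tab(D)/(p-1)+1$ of these quotients are non-zero. This proves the first
assertion. If $D$ has exponent $p$, then $\tab(D)=(p-1)\rk(D)$.
\end{proof}

\begin{exa}
Let $W_n$ be the Weyl group of type $B_n$. Assume that $p$ is odd and that
$p\le n<p^2$, and put $w=\lfloor n/p\rfloor$. A Sylow $p$-subgroup $D$ is the
direct product of groups $C_1,\dots,C_w$ generated by disjoint $p$-cycles, and its
normalizer permutes the $C_i$. The element $y=C_1^++\dots+C_w^+$ is nilpotent, is
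fixed by the normalizer, and satisfies $y^w=w!\,D^+\neq0$. Theorem B (a), applied
to the principal block, and Proposition \ref{rationnel} now give
$\LL(Z(kW_n))=w+1$. So the proposition is sharp. The character algebra of $W_n$
over $k$ has the same Loewy length \cite[Proposition 7.1]{Bo}.
\end{exa}

\section{Questions}

The following points are not settled by the arguments above.

\medskip

(1) Which $2$-blocks satisfy $\LL(Z(b))=\tab(D)+1$? By Example \ref{deux}, the
answer differs from the one given by Theorem \ref{egalite} for odd $p$.

\medskip

(2) Given a non-abelian $p$-group $D$, what is the largest value of $\LL(Z(b))$
among the blocks with defect group $D$? Theorem \ref{non abelien} gives the answer
for the central products used in its proof.

\medskip

(3) Does every $p$-rational block satisfy $\LL(Z(b))\le\rk(D)+1$, whatever the
exponent of $D$?

\medskip

(4) Are the ideals $Z(b)\cap\IC_m$ preserved by Morita equivalences between
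blocks? For $m=1$ they are, since $\IC_1$ is the Reynolds ideal.

\end{document}
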